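\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\newtheorem{introcor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\op}{\operatorname{op}}
\renewcommand{\mod}{\operatorname{mod}}

\begin{document}

\title{Universality of symmetric periodic algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every triangular algebra over an algebraically closed field is a quotient of a symmetric periodic algebra of period $4$, and that every quasi-hereditary algebra is a quotient of a symmetric periodic algebra of period $8$. Consequently, every finite-dimensional algebra is a quotient of an idempotent subalgebra of a symmetric periodic algebra of period $8$. All the periodic algebras needed are derived equivalent to Segre powers of preprojective algebras of Dynkin type $\mathbb D$.
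\end{abstract}

\maketitle

\addtocounter{section}{-1}
\section{Introduction and the main result}

We work over an algebraically closed field $K$ of arbitrary characteristic. Algebras are finite-dimensional and unital unless stated otherwise, and modules are right modules. We write $J$ for the radical of an algebra and $D=\Hom_K(-,K)$. An algebra $\Lambda$ is \emph{symmetric} if $\Lambda\cong D\Lambda$ as bimodules. It is \emph{periodic} if $\Omega^n_{\Lambda^e}(\Lambda)\cong\Lambda$ for some $n\geq1$, where $\Lambda^e=\Lambda^{\op}\otimes\Lambda$, and the least such $n$ is its \emph{period}. Symmetry, periodicity and the period are preserved by derived equivalences \cite{Ric,ES1}.

The classification of periodic algebras is the problem behind the work of Erdmann and Skowro\'nski \cite{ES2}. They described the tame symmetric algebras of period $4$ with $2$-regular Gabriel quiver in terms of triangulated surfaces. The tame case has been pursued further in \cite{EHS}. They also showed that wild symmetric algebras of period $4$ exist \cite[Corollary~2]{ES2}. Their examples come from hypersurface singularities, and the Gabriel quiver is a doubled line with a loop at each end. Later, Chan, Darp\"o, Iyama and Marczinzik \cite{CDIM} obtained wild symmetric algebras of arbitrarily large period. Brown and Wemyss \cite{BW} have classified the contraction algebras of smooth irreducible threefold flops, which are local symmetric algebras of period dividing $4$.

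These examples and classification results are governed by surfaces, Dynkin diagrams and similarly rigid data. They leave open a basic question: how much does periodicity restrict the quiver and the relations of an algebra which is not assumed to be tame? We show that, even for a fixed small period, periodic algebras are as complicated as algebras in general.

An algebra is \emph{triangular} if its Gabriel quiver has no oriented cycles. It is \emph{defined over the prime field} if its basic algebra has a presentation by a quiver and relations with coefficients in the prime field of $K$. Our main result is as follows.

\begin{main}
Let $A$ be an algebra.
\begin{enumerate}[\rm(i)]
\item If $A$ is triangular, then $A$ is a quotient of a symmetric periodic algebra $\Lambda$ of period $4$. If $A$ is hereditary, one can arrange that $A\cong\Lambda/\Lambda e\Lambda$ for an idempotent $e$.
\item If $A$ is quasi-hereditary and $n\geq8$ is even, then $A$ is a quotient of a symmetric periodic algebra $\Lambda$ of period $n$. If $A$ is also defined over the prime field, one can arrange that $A\cong\Lambda/\Lambda e\Lambda$ for an idempotent $e$.
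\end{enumerate}
In both cases $\Lambda$ may be chosen derived equivalent to a Segre power of a preprojective algebra of type $\mathbb D_{2N}$, for some $N$.
\end{main}

An isomorphism $A\cong\Lambda/\Lambda e\Lambda$ identifies $\mod A$ with a Serre subcategory of $\mod\Lambda$. Thus the representations of any acyclic quiver form a Serre subcategory of a module category whose stable Auslander--Reiten quiver consists of tubes of rank at most $2$. Part (ii) has the following consequence for arbitrary algebras.

\begin{introcor}\label{cor:1}
Every algebra is a quotient of an idempotent subalgebra $e\Lambda e$ of a symmetric periodic algebra $\Lambda$ of period $8$.
\end{introcor}

The next corollary should be compared with the Triangulation Theorem of \cite{ES2}. Its last part shows that the hypothesis in (i) of the Main Theorem cannot simply be dropped.

\begin{introcor}\label{cor:2}
Let $Q$ be a finite quiver.
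\begin{enumerate}[\rm(i)]
\item If $Q$ has no oriented cycles, it is a full subquiver of the Gabriel quiver of a symmetric periodic algebra of period $4$.
\item If $Q$ has no loops, it is a full subquiver of the Gabriel quiver of a symmetric periodic algebra of period $8$.
\item If $Q$ has four loops at one vertex, it is not a subquiver of the Gabriel quiver of a symmetric periodic algebra of period $4$.
\end{enumerate}
\end{introcor}

We do not know whether every algebra is itself a quotient of a periodic algebra. The quotients constructed here have no loops, and this is why Corollary~\ref{cor:1} involves an idempotent. Throughout, periodicity refers to the bimodule. By Enomoto's example \cite{En}, this is strictly stronger than periodicity of the simple modules.

We start from the higher preprojective algebras of the tensor products studied by Herschend and Iyama \cite{HI}. Their quivers contain large grids. We draw the required quiver and relations in such a grid, delete the unused vertices, and invert the auxiliary arrows. For suitable maps, inversion can be carried out by a derived equivalence of the ambient symmetric algebra. This is a form of Jasso's reduction \cite{Ja}, and the main task is to arrange that every map we invert is suitable. Two earlier universality theorems are close in spirit. Neeman, Ranicki and Schofield \cite{NRS} showed that every finitely presented algebra is Morita equivalent to a universal localization of a finite-dimensional algebra. Fomin, Igusa and Lee \cite{FIL} obtained arbitrary quivers without loops or $2$-cycles from planar ones by mutation and deletion of vertices. Neither theorem concerns periodicity. We borrow from the first the splitting of vertices along invertible arrows, and from the second the idea of removing crossings by mutation.

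Section~\ref{sec:segre} introduces the Segre powers, and Section~\ref{sec:loc} contains the localization lemma. Period $4$ is treated in Section~\ref{sec:four}. In Section~\ref{sec:rel} we impose relations, and in Section~\ref{sec:cycles} we create oriented cycles. The Main Theorem and the corollaries are deduced in Section~\ref{sec:proof}.

\section{Segre powers of preprojective algebras}\label{sec:segre}

Paths are composed from left to right, and $e_u$ is the idempotent at a vertex $u$. For a module $M$ we put $M_u=Me_u$, so that a path from $u$ to $v$ gives a map $M_u\to M_v$. If $U$ is a set of vertices of a basic algebra $A$, we write $A[U]$ for the quotient of $A$ by the ideal generated by all $e_u$ with $u\notin U$. Its Gabriel quiver is the full subquiver on $U$.

Let $\Delta$ be a quiver of Dynkin type $\mathbb D_{2N}$, with any orientation, and let $H=K\Delta$. Let $\Pi=\bigoplus_j\Pi_j$ be the preprojective algebra of $\Delta$, graded so that the arrows $\alpha$ of $\Delta$ have degree $0$ and the reverse arrows $\alpha^*$ have degree $1$. For an even integer $d\geq2$, the \emph{$d$-th Segre power} of $\Pi$ is the subalgebra
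\[
 \Lambda(d,\Delta)=\bigoplus_{j\geq0}\Pi_j^{\otimes d}\ \subseteq\ \Pi^{\otimes d}.
\]
It is generated by its degree zero part $B=H^{\otimes d}$ together with the elements $\alpha_1^*\otimes\dots\otimes\alpha_d^*$. We use the following known results.

\begin{enumerate}[(a)]
\item The graded algebra $\Pi$ is the tensor algebra of $\Ext^1_H(DH,H)$ over $H$ \cite{Rin}. By the K\"unneth formula, $\Lambda(d,\Delta)$ is therefore the tensor algebra of $\Ext^d_B(DB,B)$ over $B$, that is, the $(d+1)$-preprojective algebra of $B$.
\item The algebra $\Pi$ has a Frobenius form supported on paths of length $h-2$, where $h$ is the Coxeter number. In type $\mathbb D_{2N}$ the Nakayama automorphism fixes the vertices and multiplies each arrow by a sign \cite[Section~4]{BBK}.
\item The algebra $H$ is homogeneous in the sense of \cite{HI}, since the Nakayama permutation of $\Pi$ is trivial. Hence its $d$-th tensor power $B$ is $d$-representation-finite \cite{HI}.
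\item If $\Lambda$ is the $(d+1)$-preprojective algebra of a connected non-semisimple $d$-representation-finite algebra, then $\Omega^{d+2}_{\Lambda^e}(\Lambda)\cong\Hom_{\Lambda^e}(\Lambda,\Lambda^e)$. See \cite[Theorem~3.1]{AO}, and compare \cite[Theorem~3.2]{Du}.
\end{enumerate}

\begin{proposition}\label{prop:segre}
The algebra $\Lambda=\Lambda(d,\Delta)$ is symmetric and periodic of period $d+2$.
\end{proposition}

\begin{proof}
Let $\varphi$ be the form in (b). The Nakayama automorphism preserves the preprojective relation at each vertex up to a scalar. So the product of the signs of $\alpha$ and $\alpha^*$ is the same number $\varepsilon=\pm1$ for all $\alpha$. As $\Delta$ is a tree, we may modify $\varphi$ by a unit $\sum\pm e_u$ and assume that all arrows of $\Delta$ have sign $1$. Then
\[
 \varphi(xy)=\varepsilon^j\varphi(yx)\qquad(x\in\Pi_j,\ y\in\Pi).
\]
The form $\varphi$ is supported on cycles of length $h-2$, and these have degree $\ell=(h-2)/2$. Hence it pairs $\Pi_j$ perfectly with $\Pi_{\ell-j}$. The restriction of $\varphi^{\otimes d}$ to $\Lambda$ is thus non-degenerate, and it is symmetric because $d$ is even.

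It follows that $\Hom_{\Lambda^e}(\Lambda,\Lambda^e)\cong D\Lambda\cong\Lambda$. By (d), $\Lambda$ is periodic and its period divides $d+2$. Let $1\leq j\leq d$. By the K\"unneth formula there are simple modules $S\not\cong S'$ with $\Ext^j_B(S,S')\neq0$. The composite $B\to\Lambda\to B$ is the identity, so $\Ext^j_\Lambda(S,S')\neq0$ as well. Therefore $\Omega^j_\Lambda(S)\not\cong S$, and the period is not $j$. Every proper divisor of $d+2$ is at most $d$, so the period is $d+2$.
\end{proof}

\begin{definition}
Let $n\geq4$ be even. An algebra is \emph{$n$-realizable} if it is isomorphic to $\Lambda/\Lambda e\Lambda$, where $\Lambda$ is derived equivalent to some $\Lambda(n-2,\Delta)$ and $e$ is an idempotent.
\end{definition}

Such an algebra $\Lambda$ is symmetric and periodic of period $n$. We do not require $\Lambda$ to be basic. By changing the multiplicities of its indecomposable projective summands, one sees that $n$-realizability is invariant under Morita equivalence. The same holds for the property of being a quotient of an $n$-realizable algebra. If $A$ is basic and $n$-realizable, then so is every $A[U]$.

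\section{Localization at rigid maps}\label{sec:loc}

Let $\sigma:P^1\to P^0$ be a map between finitely generated projective $A$-modules. We call $\sigma$ \emph{rigid} if every map $P^1\to P^0$ has the form $f\sigma+\sigma g$, with $f\in\End(P^0)$ and $g\in\End(P^1)$. We denote by $A_\sigma$ the universal localization of $A$ at $\sigma$, which a priori may be infinite-dimensional. The category $\Mod A_\sigma$ of all its modules consists of the $A$-modules $M$ for which $\Hom_A(\sigma,M)$ is bijective.

In practice $\sigma$ is a matrix with entries $\sigma_{st}\in e_{u_s}Ae_{v_t}$. It is rigid if every matrix of the same shape equals $X\sigma+\sigma Y$ for suitable square matrices $X,Y$. The algebra $A_\sigma$ is obtained by adjoining the entries of an inverse matrix. Its modules are those on which $\sigma$ induces an isomorphism $\bigoplus_sM_{u_s}\to\bigoplus_tM_{v_t}$.

The following lemma adapts \cite{Ja} to our situation.

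\begin{lemma}\label{lem:loc}
If $A$ is $n$-realizable and $\sigma$ is rigid, then $A_\sigma$ is finite-dimensional and $n$-realizable.
\end{lemma}

\begin{proof}
Write $A=\Lambda/\Lambda e\Lambda$, and lift $\sigma$ to a map $\tilde\sigma:\tilde P^1\to\tilde P^0$ of projective $\Lambda$-modules. Choose $\rho:(e\Lambda)^r\to\tilde P^0$ with image $\tilde P^0e\Lambda$. Let $C$ be the complex
\[
 \tilde P^1\oplus(e\Lambda)^r\oplus e\Lambda\xrightarrow{\ (\tilde\sigma,\ \rho,\ 0)\ }\tilde P^0
\]
in degrees $-1$ and $0$. Then $C\otimes_\Lambda A$ is the complex $\sigma$, and $H^0(C)$ is the $A$-module $L=\operatorname{Coker}\sigma$. In the homotopy category, $\Hom(C,C[1])$ is the cokernel of $\Hom(C^0,L)\to\Hom(C^{-1},L)$. This map is $\Hom_A(\sigma,L)$, which is surjective since $\sigma$ is rigid. Hence $\Hom(C,C[1])=0$.

Complete a right $\add C$-approximation $C''\to\Lambda[1]$ to a triangle
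\[
 \Lambda\to C'\to C''\to\Lambda[1].
\]
By the Bongartz completion lemma \cite[Proposition~2.16]{Ai}, $T=C\oplus C'$ is a silting complex. Since $\Lambda$ is symmetric, $\Hom(T,T[-i])\cong D\Hom(T,T[i])$, so $T$ is a tilting complex. Put $\Lambda'=\End(T)$, and let $e'\in\Lambda'$ be the projection onto $C$. The functor $F=\mathbf{R}\!\Hom(T,-)$ is an equivalence between the unbounded derived categories of $\Lambda$ and $\Lambda'$.

Suppose that $\Hom(C,Z[i])=0$ for all $i$. The triangle gives $H^i(FZ)\cong\Hom(C',Z[i])\cong H^i(Z)$. It follows that, for any complex $Z$, the object $FZ$ is a module annihilated by $e'$ if and only if $Z$ is a module and $\Hom(C^0,Z)\to\Hom(C^{-1},Z)$ is bijective. Because of the last summand of $C^{-1}$, this condition says that $Ze=0$ and that $\Hom_A(\sigma,Z)$ is bijective. Thus $F$ restricts to a $K$-linear equivalence $\Mod A_\sigma\simeq\Mod(\Lambda'/\Lambda'e'\Lambda')$, and the lemma follows.
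\end{proof}

For a set $\Sigma$ of arrows of a quiver $\Gamma$, let $\Gamma/\Sigma$ be the quiver obtained by contracting each arrow of $\Sigma$ to a vertex and keeping all other arrows.

\begin{lemma}\label{lem:forest}
Assume that the underlying graph of $\Sigma$ is a forest and that $\Gamma/\Sigma$ has no oriented cycles. Let $R$ be an algebra. If $K\Gamma\otimes R$ is $n$-realizable, then so is $K(\Gamma/\Sigma)\otimes R$.
\end{lemma}

\begin{proof}
Let $\iota:u\to v$ belong to $\Sigma$. Any other path from $u$ to $v$ would contain an arrow outside the forest $\Sigma$, and would give an oriented cycle in $\Gamma/\Sigma$. So $\iota$ is the only such path, and $\iota\otimes1$ is rigid. The localization at $\iota\otimes1$ is Morita equivalent to $K(\Gamma/\{\iota\})\otimes R$. Now use Lemma~\ref{lem:loc} and induction on $|\Sigma|$.
\end{proof}

For a finite poset $Y$, we denote by $KY$ its incidence algebra, with basis the pairs $y\leq y'$. Its modules are the functors from $Y$ to vector spaces.

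\begin{lemma}\label{lem:poset}
Let $\lambda:Y\to Z$ be an order-preserving map of finite posets, each of whose non-empty fibres has a least element. If $KY$ is $n$-realizable, then so is the algebra obtained by inverting all pairs $y\leq y'$ with $\lambda(y)=\lambda(y')$.
\end{lemma}

\begin{proof}
We treat the fibres one at a time. Let $A$ be the algebra obtained so far, and consider a new fibre, with least element $y_0$. For $y$ in this fibre, $e_{y_0}Ae_y$ is spanned by words in pairs and in the inverses already adjoined. The value of $\lambda$ never decreases along such a word, so the word stays in the fibre and contains no inverse. Hence $e_{y_0}Ae_y$ is spanned by the pair $y_0\leq y$. The diagonal matrix $\sigma$ formed by these pairs is therefore rigid: every matrix of its shape is $X\sigma$ with $X$ a scalar matrix. Inverting $\sigma$ inverts all pairs in the fibre, and Lemma~\ref{lem:loc} applies.
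\end{proof}

\section{Algebras of period four}\label{sec:four}

In this section we prove the following theorem.

\begin{theorem}\label{th:four}
The path algebra of every finite acyclic quiver $Q$ is $4$-realizable.
\end{theorem}

We first describe the relevant quotients of $\Lambda=\Lambda(2,\Delta)$. The $3$-preprojective algebra of an algebra $B$ of global dimension $2$ is a Jacobian algebra \cite[Theorem~6.10]{Ke}. One adds to the quiver of $B$ a reverse arrow for each minimal relation, and the potential is the sum of the products of the relations with their reverse arrows. For $B=H\otimes H$, the minimal relations are the commutativity relations of the squares.

Choose $\Delta$ so that its long arm contains a long linearly oriented path, and label the vertices of this path by an interval of integers. The corresponding part of the quiver of $\Lambda$ is a piece of the triangular lattice on $\mathbb Z^2$, with arrows
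\[
 (x,y)\to(x+1,y),\qquad(x,y)\to(x,y+1),\qquad(x,y)\to(x-1,y-1).
\]
There the potential is the sum of all triangles, with signs. Thus, for every finite set $U\subset\mathbb Z^2$, we have a $4$-realizable algebra $\Lambda[U]$. It is the Jacobian algebra of the full subquiver on $U$, with potential the signed sum of the triangles contained in $U$.

\begin{proof}[Proof of Theorem~\ref{th:four}]
We proceed in three steps.

\smallskip
(1) \emph{The set $U$.} We call the elements of $Q_0\sqcup Q_1$ \emph{wires}, and let $E$ be their number. An arrow has its usual source and target, and a vertex is its own source and target. We number the wires in two ways, by bijections $k$ and $l$ onto $\{1,\dots,E\}$. We require that wires with the same source have consecutive values of $k$, and that wires with the same target have consecutive values of $l$. To a wire with numbers $k,l$ we attach the \emph{row} and the \emph{column}
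\[
 \{(x,4k):2k-3E\leq x\leq4l\},\qquad\{(4l,y):2l-3E\leq y\leq4k\}.
\]
These are oriented paths ending at the common vertex $(4l,4k)$. Consider also
\[
 Z=\{(\lfloor y/2\rfloor-3E,\ y):4\leq y\leq4E\},\qquad Z'=\{(y,x):(x,y)\in Z\}.
\]
Each of $Z,Z'$ spans a line with alternating orientation. Every row starts on $Z$, and every column starts on $Z'$. For $i\in Q_0$, let $Z_i$ be the smallest segment of $Z$ containing the initial vertices of the rows of all wires with source $i$. Define $Z_i'\subseteq Z'$ in the same way, using the columns of the wires with target $i$. Let $U$ be the union of all rows, all columns, and all segments $Z_i$ and $Z_i'$.

Two lattice points are joined by an arrow exactly when their difference is $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,1)$. So the only arrow between $Z$ and the rest of a row is the first arrow of that row, and similarly for $Z'$ and the columns. The row and the column of one wire are joined only through their common end. A row and a column of different wires are either disjoint and not joined by an arrow, or they cross at an interior vertex $c$ of both. At such a crossing put
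\[
 p=c-(1,0),\quad p'=c+(1,0),\quad q=c-(0,1),\quad q'=c+(0,1).
\]
Besides $p\to c\to p'$ and $q\to c\to q'$, there are exactly two further arrows, $q'\to p$ and $p'\to q$. They create the triangles
\[
 p\to c\to q'\to p,\qquad q\to c\to p'\to q.
\]
The sets $\{c,p,p',q,q'\}$ of different crossings are disjoint, and $U$ contains no other triangles. Hence the relations of $\Lambda[U]$ say precisely that the paths of length two in these triangles vanish.

\smallskip
(2) \emph{Removing the crossings.} At a crossing, let $\sigma$ be the column matrix formed by the arrows $p\to c$ and $q\to c$. These are the only arrows ending at $c$. So every matrix of the same shape has the form $X\sigma$, and $\sigma$ is rigid.

In a module on which $\sigma$ is invertible we may identify $M_c$ with $M_p\oplus M_q$. The relations $q'\to p\to c$ and $p'\to q\to c$ then force the arrows $q'\to p$ and $p'\to q$ to act as zero. The remaining relations say that $M_c\to M_{q'}$ vanishes on $M_p$ and that $M_c\to M_{p'}$ vanishes on $M_q$. What is left is a pair of arbitrary maps $M_p\to M_{p'}$ and $M_q\to M_{q'}$. Up to Morita equivalence, localization at $\sigma$ therefore replaces the crossing by two arrows $p\to p'$ and $q\to q'$, with no relations.

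We do this at each crossing in turn. By Lemma~\ref{lem:loc}, we obtain a $4$-realizable path algebra $K\Gamma$. The quiver $\Gamma$ consists of the segments $Z_i,Z_i'$ and, for each wire with source $i$ and target $j$, a line joining $Z_i$ to $Z_j'$. These lines are pairwise disjoint.

\smallskip
(3) \emph{Contraction.} Let $\Sigma$ consist of all arrows of $\Gamma$ except the first arrows of the rows of the wires $\alpha\in Q_1$. It has one connected component for each $i\in Q_0$. This component consists of $Z_i$, $Z_i'$, the line of the wire $i$, and the remaining parts of the lines of the arrows with target $i$. It is a tree. The first arrow of the row of $\alpha:i\to j$ leads from the component of $i$ to that of $j$. So $\Gamma/\Sigma=Q$, and Lemma~\ref{lem:forest} completes the proof.
\end{proof}

\section{Triangular algebras with relations}\label{sec:rel}

From now on $n\geq8$ is even, and \emph{realizable} means $n$-realizable. For a finite set $X$, let $X^\circ$ be the poset obtained by adjoining a least element to the antichain $X$.

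\begin{lemma}\label{lem:stars}
For any finite sets $X_0,X_1,X_2$, the incidence algebra of $X_0^\circ\times X_1^\circ\times X_2^\circ$ is realizable.
\end{lemma}

\begin{proof}
Let $d=n-2\geq6$, and let $r\geq\max|X_i|$ with $r\geq1$. Choose $\Delta$ to contain a path with vertices $0,1,\dots,2r$ whose arrows lead from even to odd vertices. Put
\[
 V=\{(x,0):0\leq x\leq2r\}\cup\{(2x,1):0\leq x\leq r\},\qquad U=V^3\times\{0\}^{d-6}.
\]
No point of $V$ has two odd coordinates. Hence no generator $\alpha_1^*\otimes\dots\otimes\alpha_d^*$ has both ends in $U$, and
\[
 \Lambda(d,\Delta)[U]=B[U]=\big((H\otimes H)[V]\big)^{\otimes3}.
\]
The quiver of $(H\otimes H)[V]$ is a tree without paths of length two, so this algebra is its path algebra. Contracting the line $\{(x,0)\}$ gives a star with $r+1$ arrows leaving its centre. We apply Lemma~\ref{lem:forest} to each of the three factors and delete the superfluous leaves.
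\end{proof}

\begin{proposition}\label{prop:rel}
Let $\Gamma$ be a finite acyclic quiver. Let $I$ be an ideal of $K\Gamma$ generated by relations of the forms
\[
 w=w'\qquad\text{and}\qquad w=a_1b_1+\dots+a_mb_m\quad(m\geq0).
\]
Here $w,w',a_s,b_s$ are paths of positive length, and all terms of a relation are parallel. Then $K\Gamma/I$ is realizable.
\end{proposition}

\begin{proof}
(1) Assume first that all relations have the form $w=w'$. Then $K\Gamma/I$ is the algebra of a finite category $\mathcal C$ with no oriented cycles of non-identity morphisms. We recover $\mathcal C$ from a double subdivision, as in \cite{dH}.

Let $X_0$ be the set of objects of $\mathcal C$, let $X_1$ be the set of non-identity morphisms, and let $X_2$ be the set of composable pairs in $X_1$. We order $X=X_0\sqcup X_1\sqcup X_2$ so that a morphism lies above its two ends and a pair $(a,b)$ lies above $a$, $b$ and $ab$. Let $Y$ be the poset of non-empty chains of $X$, ordered by inclusion. A chain contains at most one element of each $X_i$. So $Y$ is a convex subposet of $X_0^\circ\times X_1^\circ\times X_2^\circ$. By Lemma~\ref{lem:stars} and deletion of vertices, $KY$ is realizable.

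Apply Lemma~\ref{lem:poset} to $\max:Y\to X$. The fibre over $x$ has least element $\{x\}$. Let $M$ be a functor on $Y$ which inverts the pairs in the fibres. For $x<y$ it gives a map
\[
 M_{\{x\}}\to M_{\{x,y\}}\cong M_{\{y\}}.
\]
The chains of three elements show that these maps define a functor on $X$, and $M$ is its pullback along $\max$. Conversely, every pullback inverts the pairs in the fibres. So $KX$ is realizable.

Next order $X_0$ by the existence of morphisms. Apply Lemma~\ref{lem:poset} to the map $X\to X_0$ which sends each element to its last object. The fibre over $v$ has least element $v$. Let $M$ be a functor on $X$ which inverts the pairs in the fibres. For $a:u\to v$ it gives a map $M(a):M_u\to M_a\cong M_v$. For $\tau=(a,b)$ with $b:v\to z$, we identify $M_b$, $M_{ab}$ and $M_\tau$ with $M_z$. The two factorizations of $M_v\to M_\tau$ show that $M_a\to M_\tau$ is $M(b)$. The two factorizations of $M_u\to M_\tau$ then give $M(ab)=M(b)\circ M(a)$, and there are no further conditions. These functors therefore form the category of representations of $\mathcal C$, and $K\Gamma/I$ is realizable.

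\smallskip
(2) Now allow also relations $w=0$. For each of them, with $w$ a path from $x$ to $y$, add a vertex $o$ and arrows $x\to o\to y$. Replace $w=0$ by the relation equating $w$ with this new path. The resulting algebra is realizable by (1). Deleting the new vertices gives $K\Gamma/I$.

\smallskip
(3) In general, consider a relation $w=\sum_sa_sb_s$ from $x$ to $y$ with $m\geq1$, and let $q_s$ be the target of $a_s$. Add vertices $c,q_1',\dots,q_m'$ and arrows
\[
 \delta:x\to c,\qquad\omega:c\to y,\qquad j_s:q_s\to c,\qquad\pi_s:c\to q_s'.
\]
Replace the relation by
\[
 j_s\omega=b_s,\qquad\delta\omega=w,\qquad j_s\pi_t=0\ \ (s\neq t),\qquad\delta\pi_t=a_tj_t\pi_t.
\]
Do this for every such relation. Each path through $c$ between old vertices is parallel to an old path, so the quiver remains acyclic. By (2), the new algebra is realizable.

We now remove the added vertices, one relation at a time. There is no path from $q_s$ to $x$, so every path from $q_s$ to $c$ ends with some $j_t$. Hence the column matrix $(j_s)$ is rigid. After inverting it we have $M_c=\bigoplus_sM_{q_s}$. The map $\omega$ then has components $b_s$. The map $\pi_t$ has only one component, $\theta_t=j_t\pi_t:q_t\to q_t'$. The components $\delta_s$ of $\delta$ satisfy
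\[
 \delta_t\theta_t=a_t\theta_t,\qquad\sum_s\delta_sb_s=w.
\]
Now $\theta_t$ is the only arrow ending at $q_t'$, so it is rigid. Inverting $\theta_1,\dots,\theta_m$ removes the vertices $q_t'$ and gives $\delta_t=a_t$. What remains is the original relation. By Lemma~\ref{lem:loc}, $K\Gamma/I$ is realizable.
\end{proof}

\begin{corollary}\label{cor:triangular}
Every triangular algebra defined over the prime field is realizable.
\end{corollary}

\begin{proof}
We may assume that the algebra is basic. After clearing denominators, each relation equates two sums of parallel paths of length at least two, with repetitions allowed. Add a new arrow parallel to these paths, and equate it with each of the two sums. Then apply Proposition~\ref{prop:rel}.
\end{proof}

\section{Algebras with oriented cycles}\label{sec:cycles}

Let $A$ be a basic algebra. We consider the condition that its vertices can be numbered $1,\dots,r$ so that
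\begin{equation}\tag{$*$}\label{star}
 e_pJe_p\subseteq\sum_{q<p}e_pAe_qAe_p\qquad\text{for }1\leq p\leq r.
\end{equation}
Every basic quasi-hereditary algebra satisfies \eqref{star}. Indeed, a heredity ideal has the form $AeA$ with $eJe=0$, so it suffices to number the vertices in the order in which they enter a heredity chain. Condition \eqref{star} implies that the Gabriel quiver of $A$ has no loops.

\begin{theorem}\label{th:cycles}
A basic algebra $A$ satisfying \eqref{star} is a quotient of a realizable algebra. If $A$ is defined over the prime field, then $A$ is realizable.
\end{theorem}

\begin{proof}
(1) \emph{A triangular model.} We construct a quiver $\Gamma$ with vertices $p^+$ and $p^-$ for $1\leq p\leq r$, and we call $p$ the \emph{level} of $p^\pm$. There are three kinds of arrows, and each arrow has a \emph{value} in $A$:
\begin{itemize}
\item one arrow $\iota_p:p^+\to p^-$ for each $p$, with value $e_p$;
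\item \emph{ascending} arrows $u:q^+\to p^-$ with $q<p$, with values in $e_qAe_p$;
\item pairs of \emph{descending} arrows $d^+:p^+\to q^+$ and $d^-:p^-\to q^-$ with $q<p$, the two arrows of a pair having the same value in $e_pAe_q$.
\end{itemize}
Every such quiver is acyclic, as one sees by listing the vertices as $r^+,\dots,1^+,r^-,\dots,1^-$. The value of a path is the product of the values of its arrows.

We begin with one ascending arrow or one descending pair for each arrow of the Gabriel quiver of $A$, having that arrow as its value. For each descending pair, including those added below, we impose
\begin{equation}\label{r1}
 d^+\iota_q=\iota_pd^-.
\end{equation}
An \emph{excursion from $p$} is a path $w=ud_1^-\cdots d_t^-$ from $p^+$ to a vertex $q^-$ with $q\leq p$, all of whose interior vertices have level greater than $p$. For $p=r,r-1,\dots,1$ in turn, we treat each excursion $w$ from $p$ as follows.

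If $q<p$, we add a descending pair $d_w^\pm$ with the same value as $w$, and impose
\begin{equation}\label{r2}
 w=\iota_pd_w^-.
\end{equation}
If $q=p$, the value of $w$ lies in $e_pJe_p$. By \eqref{star}, it is a possibly empty sum $\sum_sx_sy_s$ with $x_s\in e_pAe_{q_s}$, $y_s\in e_{q_s}Ae_p$ and $q_s<p$. We add descending pairs $d_s^\pm$ with values $x_s$ and ascending arrows $u_s$ with values $y_s$, and impose
\begin{equation}\label{r3}
 w=\sum_sd_s^+u_s.
\end{equation}
The arrows added at stage $p$ either descend from level $p$ or ascend from a level below $p$. They occur in no excursion from a level $p'\geq p$. So the process is finite, and at its end every excursion has been treated.

Let $T$ be the algebra given by $\Gamma$ and the relations \eqref{r1}--\eqref{r3}. It is realizable by Proposition~\ref{prop:rel}. The values satisfy all these relations.

\smallskip
(2) \emph{Closing the cycles.} Let $T_p$ be obtained from $T$ by inverting $\iota_1,\dots,\iota_p$. We claim that
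\[
 e_{p^+}T_{p-1}e_{p^-}\subseteq\iota_pT_{p-1}.
\]
The left side is spanned by words from $p^+$ to $p^-$ in the arrows and the inverses $\iota_q^{-1}$ with $q<p$. Such a word starts with $\iota_p$, with an arrow $d^+$, or with an ascending arrow. In the first case there is nothing to prove. In the second case, \eqref{r1} gives $d^+=\iota_pd^-\iota_q^{-1}$. In the third case the word reaches a vertex $p'^-$ with $p'>p$. The only letters starting at such vertices are arrows $d^-$. Since the word ends at $p^-$, it must begin with an excursion from $p$. Now \eqref{r2} or \eqref{r3} reduces us to the first two cases. This proves the claim.

Thus $\iota_p$ is rigid over $T_{p-1}$. By Lemma~\ref{lem:loc} and induction, $T_r$ is finite-dimensional and realizable. Put $\epsilon=\sum_pe_{p^-}$. The algebra $\hat A=\epsilon T_r\epsilon$ is Morita equivalent to $T_r$, so it is realizable. Give $\iota_p^{-1}$ the value $e_p$. Taking values of words then defines a homomorphism $\hat A\to A$. It is surjective, because every arrow of $A$ is the value of some $d^-$ or some $\iota_q^{-1}u$. This proves the first assertion.

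\smallskip
(3) \emph{Imposing the remaining relations.} Suppose that $A=K\otimes_kA_0$, where $A_0$ is a bound quiver algebra over the prime field $k$. Condition \eqref{star} holds for $A_0$, so we may choose all values in $A_0$. Then $\hat A\to A$ is defined over $k$. Its kernel is generated by finitely many elements $z_1,\dots,z_m$ defined over $k$, with $z_s\in e_{i_s}\hat A$ for suitable vertices $i_s$.

Put $N_s=e_{i_s}T_r/z_sT_r$ and $N=\bigoplus_sN_s$. For $0\leq p\leq r$ consider
\[
 T_p^\sharp=\begin{pmatrix}K^m&N\\0&T_p\end{pmatrix},
\]
where $T_0=T$ and the $s$-th factor of $K^m$ acts on $N_s$. The algebra $T_0^\sharp$ is triangular and defined over $k$, so it is realizable by Corollary~\ref{cor:triangular}. The map $T_{p-1}\to T_p$ is a ring epimorphism and $N$ is a $T_p$-module. Hence $N\otimes_{T_{p-1}}T_p=N$, and $T_p^\sharp$ is the localization of $T_{p-1}^\sharp$ at $\iota_p$. The claim in (2) shows that $\iota_p$ is still rigid. So $T_r^\sharp$ is realizable.

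Finally, let $\phi_s\in N_s$ be the class of $e_{i_s}$. It leads from the $s$-th new vertex to $i_s$. Since $N_s=\phi_sT_r$, the diagonal matrix $(\phi_s)$ is rigid. A $T_r^\sharp$-module on which all $\phi_s$ are invertible is the same as a $T_r$-module annihilated by all $z_s$. The localization is therefore Morita equivalent to $T_r/(z_1,\dots,z_m)$, and hence to $A$. By Lemma~\ref{lem:loc}, $A$ is realizable.
\end{proof}

\section{Proof of the Main Theorem and the corollaries}\label{sec:proof}

\begin{proof}[Proof of the Main Theorem]
By the remarks at the end of Section~\ref{sec:segre}, we may assume that $A$ is basic. A triangular algebra is a quotient of the path algebra of its Gabriel quiver, and a hereditary algebra equals this path algebra. So (i) follows from Theorem~\ref{th:four} and Proposition~\ref{prop:segre}. A quasi-hereditary algebra satisfies \eqref{star}, so (ii) follows from Theorem~\ref{th:cycles} and Proposition~\ref{prop:segre}.
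\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:1}]
By a theorem of Dlab and Ringel \cite{DR}, every algebra $A$ is isomorphic to $fA'f$ for a quasi-hereditary algebra $A'$ and an idempotent $f$. Choose a surjection $\Lambda\to A'$ as in (ii) of the Main Theorem, with $n=8$, and lift $f$ to an idempotent $e$ of $\Lambda$. Then $e\Lambda e$ maps onto $A$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:2}]
Part (i) follows from Theorem~\ref{th:four}. For (ii), let $A$ be the algebra with quiver $Q$ and $J^2=0$. It is defined over the prime field, and it satisfies \eqref{star} because $e_pJe_p=0$ for all $p$. So it is $8$-realizable by Theorem~\ref{th:cycles}.

For (iii), let $\Lambda$ be a basic symmetric algebra of period $4$. Let $i$ be a vertex with $m\geq1$ loops, and let $S$ be the simple module at $i$. We have $\Omega^4S\cong S$ and $\tau=\Omega^2$. The Auslander--Reiten formula gives
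\[
 \Ext^2_\Lambda(S,S)\cong\uHom(\Omega^{-2}S,S)\cong\uHom(S,\tau S)\cong D\Ext^1_\Lambda(S,S).
\]
So a minimal set of relations for $\Lambda$ contains exactly $m$ relations from $i$ to $i$. The local algebra $\Lambda[\{i\}]$ therefore has $m$ minimal generators and at most $m$ relations. By the Golod--Shafarevich--Vinberg theorem \cite{Vi}, a finite-dimensional local algebra with $m$ minimal generators needs more than $m^2/4$ relations. Hence $m\leq3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ai} T.~Aihara, Tilting-connected symmetric algebras, Algebr. Represent. Theory 16 (2013) 873--894.

\bibitem{AO} C.~Amiot, S.~Oppermann, Higher preprojective algebras and stably Calabi--Yau properties, Math. Res. Lett. 21 (2014) 617--647.

\bibitem{BBK} S.~Brenner, M.~C.~R.~Butler, A.~D.~King, Periodic algebras which are almost Koszul, Algebr. Represent. Theory 5 (2002) 331--367.

\bibitem{BW} G.~Brown, M.~Wemyss, The classification of smooth 3-fold flops, preprint 2026, arXiv:2610.31073.

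\bibitem{CDIM} A.~Chan, E.~Darp\"o, O.~Iyama, R.~Marczinzik, Periodic trivial extension algebras and fractionally Calabi--Yau algebras, arXiv:2012.11927.

\bibitem{dH} M.~L.~del Hoyo, On the subdivision of small categories, Topology Appl. 155 (2008) 1189--1200.

\bibitem{DR} V.~Dlab, C.~M.~Ringel, Every semiprimary ring is the endomorphism ring of a projective module over a quasi-hereditary ring, Proc. Amer. Math. Soc. 107 (1989) 1--5.

\bibitem{Du} A.~Dugas, Periodicity of $d$-cluster-tilted algebras, J. Algebra 368 (2012) 40--52.

\bibitem{En} H.~Enomoto, A counterexample to the periodicity conjecture for finite-dimensional algebras, preprint 2026, arXiv:2609.09732.

\bibitem{EHS} K.~Erdmann, A.~Hajduk, A.~Skowyrski, Local structure of tame symmetric algebras of period four, arXiv:2411.01235.

\bibitem{ES1} K.~Erdmann, A.~Skowro\'nski, Periodic algebras, in: Trends in Representation Theory of Algebras and Related Topics, European Math. Soc., Z\"urich, 2008, pp.~201--251.

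\bibitem{ES2} K.~Erdmann, A.~Skowro\'nski, Algebras of generalized quaternion type, arXiv:1710.09640.

\bibitem{FIL} S.~Fomin, K.~Igusa, K.~Lee, Universal quivers, Algebr. Comb. 4 (2021) 683--702.

\bibitem{HI} M.~Herschend, O.~Iyama, $n$-representation-finite algebras and twisted fractionally Calabi--Yau algebras, Bull. Lond. Math. Soc. 43 (2011) 449--466.

\bibitem{Ja} G.~Jasso, Reduction of $\tau$-tilting modules and torsion pairs, Int. Math. Res. Not. 2015, no.~16, 7190--7237.

\bibitem{Ke} B.~Keller, Deformed Calabi--Yau completions, J. Reine Angew. Math. 654 (2011) 125--180.

\bibitem{NRS} A.~Neeman, A.~Ranicki, A.~Schofield, Representations of algebras as universal localizations, Math. Proc. Cambridge Philos. Soc. 136 (2004) 105--117.

\bibitem{Ric} J.~Rickard, Derived equivalences as derived functors, J. London Math. Soc. 43 (1991) 37--48.

\bibitem{Rin} C.~M.~Ringel, The preprojective algebra of a quiver, in: Algebras and Modules II, CMS Conf. Proc., vol.~24, Amer. Math. Soc., 1998, pp.~467--480.

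\bibitem{Vi} E.~B.~Vinberg, On the theorem concerning the infinite-dimensionality of an associative algebra, Izv. Akad. Nauk SSSR Ser. Mat. 29 (1965) 209--214.

\end{thebibliography}

\end{document}
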